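\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\kk}{\mathfrak k}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{dof}{Definition}
\begin{document}
\begin{center}
{\LARGE\bf Homogeneous Quaternionic Manifolds\\[0.4em]
Associated to Short Lie Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A real Lie algebra with a subalgebra $\s\cong\mathfrak{so}(3)$ is called short if it contains only $\s$-modules of spin $0$, $1/2$ and $1$. Its spin one part is described by a unital Jordan algebra $\J$. For the homogeneous spaces of a short Lie algebra in which $\s$ fixes a point, we determine all invariant quaternionic structures rotated by $\s$, and all such quaternionic pseudo-K\"ahler structures of nonzero scalar curvature. The latter correspond to the linear forms on $\J$ which satisfy one orbit condition. Cort\'es' construction from extended Poincar\'e algebras is the special case of a degenerate spin factor.

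The general construction yields all symmetric and all Riemannian homogeneous examples. It also associates homogeneous quaternionic pseudo-K\"ahler manifolds to associative algebras of index one and to graded Gorenstein algebras, and a Gorenstein algebra can be recovered from its manifold. Finally, shortness is shown not to be automatic: there are homogeneous quaternionic pseudo-K\"ahler manifolds with inhomogeneous twistor space, and others with homogeneous twistor space which require arbitrarily high spin.
\end{abstract}
\tableofcontents

\section*{Introduction}
We first fix the geometric notions, following \cite{AM}. A quaternionic structure on a real vector space is the span $Q$ of a hypercomplex structure, that is, of three complex structures with $J_1J_2=J_3$. A manifold $M^{4n}$ with a smooth field $Q$ of such structures is {\bf quaternionic} if some torsionfree connection preserves $Q$. It is {\bf quaternionic pseudo-K\"ahler} if this is the Levi-Civita connection of a metric $g$, of any signature, for which $Q$ is skew symmetric. For $n=1$ one requires in addition that $Q$ annihilates the Weyl tensor, respectively the curvature tensor. Automorphisms are understood to preserve $Q$ and $g$. We consider only nonzero scalar curvature. After multiplying $g$ by a constant, possibly negative, we may assume that $\nu:={\rm scal}/(4n(n+2))$ equals $1$.

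For definite metrics the homogeneous examples are known. By B\"ohm and Lafuente \cite[Cor.\ C]{BL} they are the Wolf spaces \cite{W} and the Alekseevsky spaces \cite{A}. For indefinite metrics the symmetric spaces were classified in \cite{AC2}, and analogues of the Alekseevsky spaces are indicated in \cite{C1}. The starting point of this paper is the main theorem of Cort\'es \cite[Thm.\ A]{C2}. Its data are a pseudo-Euclidean space $V=\R^{p,q}$ with $p\ge3$, a module $W$ over the even Clifford algebra, and an equivariant map $\Pi:\wedge^2W\to V$. It provides a quaternionic structure on a homogeneous space of the Lie algebra
\[ \g(\Pi)=\R D+\mathfrak o(V)+V+W, \]
and a quaternionic pseudo-K\"ahler metric if $\Pi$ is nondegenerate. All nonsymmetric Alekseevsky spaces arise in this way. Recently Alekseevsky and Lavrov \cite{AL} and Lavrov \cite{L} have used the same Lie algebras to construct Einstein metrics which are no longer quaternionic K\"ahler.

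We show that the Clifford module and the Poincar\'e algebra can be dispensed with. Let $G$ be any connected Lie group whose Lie algebra is {\bf short} with respect to a subalgebra $\s\cong\mathfrak{so}(3)$, i.e.\ decomposes as
\[ \g=\g_0+\s\otimes\J+W \]
into $\s$-modules of spin $0$, $1$ and $1/2$. Then $\J$ is a Jordan algebra with unit $1$, on which $\g_0$ acts by derivations. Let $\lambda\in\J^*$ with $\lambda(1)=1$. For $x\in\g_0$ and $a\in\J$ define $x\lambda,\,a\lambda\in\J^*$ by $(x\lambda)(a')=\lambda(xa')$ and $(a\lambda)(a')=\lambda(aa')$. Besides
\[ B(a,a'):=\lambda(aa')-\lambda(a)\lambda(a'), \]
the form $\lambda$ determines a symmetric bilinear form $b$ on $W$, see \ref{formSec}. We say that $\s$ {\bf rotates} a quaternionic structure if it normalizes but does not centralize it. A homogeneous quaternionic pseudo-K\"ahler manifold is {\bf short} if the isotropy algebra of its automorphism group contains some $\s$ which rotates $Q$ and has only spins $\le1$ on the tangent space. Our main result is the following, see Thms.\ \ref{metThm} and \ref{mainThm}.

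\bigskip\noindent{\bf Theorem A} {\it
Suppose that $\ker B=\R1$ and that $\g_0\lambda$ is the whole annihilator of $1$. Let $K\subset G$ be the connected subgroup with Lie algebra $\s+\{x\in\g_0\,|\,x\lambda=0\}$.
\begin{enumerate}
\item[1)] $K$ is closed and $G/K$ carries a $G$-invariant quaternionic structure.
\item[2)] If $b$ is nondegenerate, this structure admits a $G$-invariant quaternionic pseudo-K\"ahler metric.
\end{enumerate}
More generally, every $\lambda$ with $\lambda(1)=1$ and
\begin{equation}\label{O} \g_0\lambda+\R\lambda=\J\lambda \end{equation}
defines a homogeneous quaternionic pseudo-K\"ahler manifold $M_\lambda=G/K_\lambda$ with $\nu=1$. Conversely, every short homogeneous quaternionic pseudo-K\"ahler manifold with $\nu=1$ is covered by some $M_\lambda$.}

\bigskip\noindent
Part 1) also has a converse: Thm.\ \ref{intThm} determines all invariant quaternionic structures rotated by $\s$. For $\g=\g(\Pi)$, parts 1) and 2) are the two parts of Cort\'es' theorem. The $M_\lambda$ include all symmetric and all Riemannian homogeneous examples (Cor.\ \ref{knownCor}). They also include the following families, which appear to be new, see Thms.\ \ref{assThm} and \ref{gorThm}.

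\bigskip\noindent{\bf Theorem B} {\it
\begin{enumerate}
\item[1)] Let $A$ be a unital associative real algebra such that $A/\R1$ is a Frobenius Lie algebra. Then $(A\otimes\Ha)^\times_0/\Ha^\times$ is a homogeneous quaternionic pseudo-K\"ahler manifold.
\item[2)] Every graded Artinian Gorenstein algebra $A$ defines a homogeneous quaternionic pseudo-K\"ahler manifold $M(A)$ of dimension $4(3\dim A-1)$. The local isomorphism class of $M(A)$ determines $A$.
\end{enumerate}}

\bigskip\noindent
All the manifolds above have a homogeneous twistor space. In the terminology of \cite{DJS} they are {\bf fully homogeneous}: the isotropy algebra maps onto $\mathfrak{so}(Q)$, or equivalently, by Levi's theorem, it contains some $\s$ rotating $Q$. In view of the Riemannian case one may expect every homogeneous example, or at least every fully homogeneous one, to be short. Both expectations fail, see Thm.\ \ref{longThm}.

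\bigskip\noindent{\bf Theorem C} {\it
\begin{enumerate}
\item[1)] There is a homogeneous quaternionic pseudo-K\"ahler manifold of dimension $28$ with $\nu=1$ which is not fully homogeneous.
\item[2)] For every $j$ there is a fully homogeneous one such that every $\s$ in the isotropy algebra which rotates $Q$ has a submodule of spin $>j$ in the tangent space.
\end{enumerate}}

\bigskip\noindent
For arbitrary spins we reduce the classification of fully homogeneous examples to one matrix equation (Prop.\ \ref{allProp}). We solve this equation only in the short case.

Several ingredients are taken from earlier work. The link between short Lie algebras and Jordan algebras is due to Tits \cite{T} and Allison \cite{Al}, see also \cite{St}. The case $\J=\R$ is Wolf's construction, in the form used in \cite{GRS}. The metric criterion of \ref{connSec} is a version of Hitchin's lemma \cite{H} and of the description of pseudo-3-Sasakian structures in \cite{AK}. The form $\lambda(aa')$ is studied from a different viewpoint in \cite{CJS}. Homogeneous twistor spaces are constructed from $\mathfrak{sl}_2$-subalgebras in \cite{P} and, for semisimple groups over the split quaternions, in \cite{DJS}. Further sources are named where they are used.

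Section \ref{algSec} contains the algebra. In section \ref{mainSec} we prove Theorem A and recover the known examples. Sections \ref{newSec} and \ref{longSec} are devoted to Theorems B and C.

\section{Short Lie algebras}\label{algSec}
\subsection{Basic facts}
All algebras are finite dimensional, and $(\alpha,\beta,\gamma)$ always denotes a cyclic permutation of $(1,2,3)$. We identify $\s$ with Euclidean $\R^3$, with the cross product as bracket and standard basis $(e_\alpha)$. Its complex module of spin $1/2$ is $H=\C^2$. If $T$ carries a quaternionic structure $Q$, we write $T^\C=H\otimes E$, where $Q$ acts on $H$ and its centralizer on $E$.

\begin{dof}
A real $\s$-module $(T,\rho)$ is {\bf short} if $T=U+\s\otimes U'+W$, where $U$, $U'$ are trivial modules and $W$ is a sum of modules of spin $1/2$. A Lie algebra $\g\supset\s$ is short if it is a short $\s$-module.
\end{dof}
On $W$ the operators $I_\alpha:=2\rho(e_\alpha)$ form a hypercomplex structure. Write a short Lie algebra as $\g=\g_0+\s\otimes\J+W$ with $\s=\s\otimes1$, and put $\g^+=\g_0+\s\otimes\J$. By the Clebsch--Gordan formula, $\g^+$ is a subalgebra, $[\g^+,W]\subset W$, $[W,W]\subset\g^+$, and
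\begin{equation}\label{bracket}
\begin{split}
[x,u\otimes a]&=u\otimes xa,\\
[u\otimes a,v\otimes a']&=(u\times v)\otimes aa'+\langle u,v\rangle\,\delta(a,a').
\end{split}
\end{equation}
Here $x\in\g_0$, the product on $\J$ is commutative with unit $1$, and $\delta:\wedge^2\J\to\g_0$ is linear. By \cite{T}, $\J$ is a Jordan algebra and $\g_0$ acts on it by derivations. Every unital Jordan algebra occurs, for instance with $\g={\rm Der}\,\J+\s\otimes\J$.

\begin{lemma}\label{QLemma}
The quaternionic structures on a short module $T$ which are rotated by $\s$ correspond bijectively to the linear isomorphisms $\varphi:U\to U'$. The structure $Q_\varphi$ is spanned by the hypercomplex structure determined by
\begin{equation}\label{J}
J_\alpha x=e_\alpha\otimes\varphi x,\qquad J_\alpha(e_\beta\otimes a)=e_\gamma\otimes a,\qquad J_\alpha|W=I_\alpha ,
\end{equation}
where $x\in U$ and $a\in U'$.
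\end{lemma}
\pf Let $\s$ rotate $Q$. Then $\s\to\mathfrak{so}(Q)$ is an isomorphism, so $Q$ is spanned by a unique hypercomplex structure with
\begin{equation}\label{rot} [\rho(e_\alpha),A]=\tfrac12[J_\alpha,A]\quad\mbox{for all }A\in Q. \end{equation}
The operators $\sigma(e_\alpha)=\rho(e_\alpha)-\frac12J_\alpha$ commute with $Q$ and define a representation of $\s$ on $E$. Moreover, $\rho$ is the tensor product of $H$ and $\sigma$. As $T$ is short, $\sigma$ has only the spins $0$ and $1/2$. The first part is $W$, and there $J_\alpha=I_\alpha$. On the second part $(J_\alpha)$ and $(2\sigma(e_\alpha))$ are commuting hypercomplex structures. Hence this part is $\Ha\otimes U$, where $J_\alpha$ is left multiplication by $i$, $j$, $k$ and $2\rho(e_\alpha)$ is the corresponding commutator. This gives (\ref{J}). The same model shows that every $\varphi$ occurs. \qed

\subsection{The canonical bilinear forms}\label{formSec}
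Let for the moment $\g\supset\s$ be any Lie algebra. By a {\bf projection} we mean an $\s$-equivariant linear map $\mu:\g\to\s$ with $\mu|\s={\rm Id}$. Put
\[ \omega(x,y)=\sum_\alpha\omega_\alpha(x,y)e_\alpha:=\mu[x,y]-\mu x\times\mu y,\qquad \kk_\mu:=\ker\omega\supset\s . \]

\begin{dof}
The projection $\mu$ is {\bf admissible} if $\omega_\alpha=g(J_\alpha\cdot,\cdot)$ on $\g/\kk_\mu$ for some hypercomplex structure $(J_\alpha)$ and some Hermitian pseudo-Euclidean scalar product $g$.
\end{dof}
These are then unique, because $J_\beta=\omega_\alpha^{-1}\omega_\gamma$. A rotation of the triple $(\omega_\alpha)$ rotates $(J_\alpha)$ and does not change $g$. Since $\omega$ is equivariant, it follows that $\s$ preserves $g$ and that (\ref{rot}) holds.

Now let $\g$ be short. By Schur's lemma the projections are the maps
\[ \mu_\lambda(u\otimes a)=\lambda(a)u,\quad\mu_\lambda(\g_0+W)=0,\qquad\lambda\in\J^*,\quad\lambda(1)=1 . \]
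From (\ref{bracket}) we get $\omega(\g_0,\g_0)=\omega(\g^+,W)=0$ and
\begin{equation}\label{omega}
\omega(x,u\otimes a)=\lambda(xa)\,u,\qquad\omega(u\otimes a,v\otimes a')=B(a,a')\,u\times v .
\end{equation}
We have $W^\C=H\otimes E$ with $\s$ acting trivially on $E$, and $\wedge^2(H\otimes E)^*=S^2H^*\otimes\wedge^2E^*+S^2E^*$. So the equivariant $\s$-valued 2-forms on $W$ correspond to the real elements of $\wedge^2E^*$, i.e.\ to the Hermitian symmetric forms on $W$. Thus there is a unique such form $b$ with
\[ \omega_\alpha(v,w)=b(I_\alpha v,w),\qquad v,w\in W . \]
The kernel of $\omega$ is
\[ \kk_\lambda=\kk_0+\s\otimes\J_\lambda+\ker b, \]
where $\kk_0=\{x\in\g_0\,|\,x\lambda=0\}$ and $\J_\lambda=\ker B\cap\{a\,|\,\lambda(\g_0a)=0\}$.

\begin{prop}\label{admProp}
The projection $\mu_\lambda$ is admissible if and only if (\ref{O}) holds. In that case the equation $B(\varphi x,a)=\lambda(xa)$ defines an isomorphism $\varphi:\g_0/\kk_0\to\J/\J_\lambda$, the hypercomplex structure is (\ref{J}), and the scalar product is
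\[ g_\lambda=B(\varphi\cdot,\varphi\cdot)\oplus(\langle\cdot,\cdot\rangle\otimes B)\oplus b . \]
\end{prop}
\pf Since $B(a,\cdot)=(a-\lambda(a)1)\lambda$ and $\g_01=0$, condition (\ref{O}) is equivalent to $\g_0\lambda=B(\J,\cdot)$. If it holds, then $\J_\lambda=\ker B$ and $\varphi$ is a well defined isomorphism. Comparing (\ref{J}) with (\ref{omega}) gives $\omega_\alpha=g_\lambda(J_\alpha\cdot,\cdot)$.

Conversely, if $\mu_\lambda$ is admissible, then $(J_\alpha)$ is given by (\ref{J}) for some isomorphism $\varphi$, by Lemma \ref{QLemma}. We compute
\[ B(\varphi x,a)=\omega_3(e_1\otimes\varphi x,e_2\otimes a)=g(e_2\otimes\varphi x,e_2\otimes a)=\omega_2(x,e_2\otimes a)=\lambda(xa). \]
As $\varphi$ is onto $\J/\J_\lambda$, this shows $\g_0\lambda=B(\J,\cdot)$. \qed

\section{The homogeneous quaternionic manifolds associated to a short Lie algebra}\label{mainSec}
\subsection{Integrability of invariant almost quaternionic structures}
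Let $\g$ be short and let $K\subset G$ be a closed subgroup whose Lie algebra contains $\s$. Write $\kk=\kk_0+\s\otimes\J_\kk+W_\kk$. We choose $\s$-invariant complements to the three summands, and use them to regard $T=\g/\kk$, $\g_0/\kk_0$ and $\J/\J_\kk$ as subspaces of $\g$, $\g_0$ and $\J$.

\begin{thm}\label{intThm}
Every $G$-invariant almost quaternionic structure on $G/K$ which is rotated by $\s$ is given at the base point by $Q_\varphi$, for a unique isomorphism $\varphi:\g_0/\kk_0\to\J/\J_\kk$. It is quaternionic if and only if
\begin{equation}\label{I}
\varphi\big([x,y]-\delta(\varphi x,\varphi y)\big)\equiv x(\varphi y)-y(\varphi x)\pmod{\J_\kk}
\end{equation}
for all $x,y\in\g_0/\kk_0$. If $K$ is connected and $\kk=\s+\kk_0$, then $Q_\varphi$ is $K$-invariant if and only if $\varphi$ is $\kk_0$-equivariant.
\end{thm}
\pf The first statement is Lemma \ref{QLemma}. The last follows from (\ref{J}), because an element which commutes with $\s$ and normalizes $Q$ must centralize $Q$.

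Put $\tau(x,y)=[x,y]\bmod\kk$ for $x,y\in T$. This tensor is $\s$-invariant. A connection in the bundle $G\to G/K$ with horizontal space $T$ at the identity induces a connection which preserves $Q$ and has torsion $-\tau$ at the base point. By homogeneity, a torsionfree connection preserving $Q$ therefore exists if and only if
\[ \tau=\partial A,\qquad(\partial A)(x,y):=A_xy-A_yx, \]
for some $A\in T^*\otimes(\mathfrak{gl}(n,\Ha)+Q)$, where $4n=\dim T$.

Let $T^{1,0}$ and $T^{0,1}$ be the eigenspaces of $J_1$ for $i$ and $-i$, and let $N:\wedge^2T^{0,1}\to T^{1,0}$ be the corresponding component of $\tau$. Say that $X$ has weight $m$ if $\rho(e_1)X=imX$. The space $T^{0,1}$ is spanned by the vectors
\[ X_x:=x+ie_1\otimes\varphi x,\qquad w+iI_1w,\qquad(e_2+ie_3)\otimes a, \]
of weights $0$, $-1/2$ and $-1$. All weights of $T^{1,0}$ are $\ge0$. So $N$ can be nonzero only on pairs $X_x,X_y$. By (\ref{bracket}),
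\[ [X_x,X_y]=[x,y]-\delta(\varphi x,\varphi y)+ie_1\otimes\big(x(\varphi y)-y(\varphi x)\big). \]
Hence $N=0$ is equivalent to (\ref{I}).

Suppose that $\tau=\partial A$. By averaging we may take $A$ to be $\s$-invariant. If $X$ has weight zero, then $A_X$ commutes with $\rho(e_1)$. Its $Q$-component is thus a multiple of $J_1$, and $A_X$ preserves $T^{0,1}$. This gives $N=0$.

Conversely, suppose that $N=0$. By $\s$-invariance the same holds with $J_1$ replaced by any complex structure in $Q$. As a module over $Q\cong\mathfrak{sp}(1)$, the complexification of $\wedge^2T^*\otimes T$ is
\[ S^3H\otimes\wedge^2E^*\otimes E\;+\;H\otimes E^*\otimes E^*\otimes E . \]
The tensor $N$ is the highest weight component of the part of $\tau$ in the first summand. Since it vanishes for all complex structures in $Q$, the tensor $\tau$ lies in the second summand, which has dimension $16n^3$. Now we use Obata's argument, cf.\ \cite{AM}. The space $T^*\otimes\mathfrak{gl}(n,\Ha)$ also has spin $1/2$ and dimension $16n^3$. The map $\partial$ is injective on it, because a symmetric $\Ha$-bilinear map is zero. Hence $\tau=\partial A$.

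For $n=1$ the additional condition is automatic. The relevant half of the Weyl tensor is an $\s$-invariant element of $S^4H$, and so it vanishes. \qed

\noindent{\bf Remark 1:} Equation (\ref{I}) does not involve $W$. It has solutions unrelated to metrics. For example, if $\J=\R^r$, $\delta=0$, $\g_0=\R^{r-1}$ is central and $\kk=\s$, then every $\varphi$ is a solution. For $W=0$ this gives some of Joyce's examples \cite{J}.

\subsection{Invariant ${\rm SO}(3)$-connections}\label{connSec}
We use the following standard facts \cite{S,AM}, which hold in every signature. The curvature tensor of a quaternionic pseudo-K\"ahler manifold is $\nu R_{\Ha P^n}+\W$, where the quaternionic Weyl tensor $\W$ is a section of $S^4E^*$. Let $S(M)$ be the ${\rm SO}(3)$-bundle of hypercomplex structures spanning $Q$, and identify $e_\alpha$ with ${\rm ad}(\frac12J_\alpha)$. Then the Levi-Civita connection on $S(M)$ has curvature $-\nu\sum g(J_\alpha\cdot,\cdot)e_\alpha$. For $n=1$ this formula is equivalent to the curvature condition in the definition.

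\begin{lemma}\label{HLemma}
Let an ${\rm SO}(3)$-bundle over $M$ carry a connection with curvature $-\sum\omega_\alpha e_\alpha$. Suppose that at every point $\omega_\alpha=g(J_\alpha\cdot,\cdot)$ for a hypercomplex structure and a Hermitian scalar product. Then $(M,Q,g)$ is quaternionic pseudo-K\"ahler with $\nu=1$, and the bundle is $S(M)$ with its Levi-Civita connection.
\end{lemma}
\pf Both $Q$ and $g$ are independent of the local section used. Given $p\in M$, take a section whose connection form vanishes at $p$. The Bianchi identity gives $d\omega_\alpha=0$ at $p$. By Hitchin's lemma \cite[Lemma 6.8]{H}, whose proof is pointwise and independent of the signature, $\nabla J_\alpha=0$ at $p$. So the Levi-Civita connection preserves $Q$ and induces the given connection. The curvature formula above gives $\nu=1$. \qed

In the next proposition $\g\supset\s$ need not be short.

\begin{prop}\label{allProp}
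\begin{enumerate}
\item[1)] For every projection $\mu$, the space $\kk_\mu$ is the Lie algebra of a closed subgroup of $G$.
\item[2)] Let $K$ be closed and connected with $\s\subset\kk$. The $G$-invariant quaternionic pseudo-K\"ahler structures on $G/K$ with $\nu=1$ which are rotated by $\s$ correspond bijectively to the admissible projections with $\kk_\mu=\kk$.
\item[3)] A projection is admissible if and only if $\omega_3$ is nondegenerate on $\g/\kk_\mu$ and $(\omega_3^{-1}\omega_2)^2=-{\rm Id}$.
\end{enumerate}
\end{prop}
\pf 1) The elements $k\in G$ with $\mu\circ{\rm Ad}\,k=\chi(k)\circ\mu$ for some $\chi(k)\in{\rm SO}(3)$ form a closed subgroup, on which $\chi$ is a homomorphism. Its Lie algebra consists of the $x$ with $\mu\circ{\rm ad}\,x=A\circ\mu$ for some $A\in\mathfrak{so}(3)$. Evaluating on $\s$ gives $A=\mu x\times\cdot$, so this Lie algebra is $\kk_\mu$.

2) We use Wang's theorem \cite[II.11]{KN}. Given a homomorphism $\chi:K\to{\rm SO}(3)$, the invariant connections on $G\times_K{\rm SO}(3)$ correspond to the $K$-equivariant linear maps $\mu:\g\to\s$ which extend $d\chi$. The curvature at the base point is $-\omega$. For an admissible $\mu$ with $\kk_\mu=\kk$ we take $\chi$ from 1) and apply Lemma \ref{HLemma}. Conversely, given an invariant structure, let $\chi$ be the action of $K$ on $Q$ in the basis (\ref{rot}). Then $d\chi|\s={\rm Id}$, so the Levi-Civita connection on $S(M)$ defines a projection $\mu$. By the curvature formula it is admissible, with $\kk_\mu=\kk$. The two constructions are mutually inverse.

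3) Necessity is clear. If the conditions hold, then by equivariance so do their cyclic permutations. The $J_\beta:=\omega_\alpha^{-1}\omega_\gamma$ are thus complex structures. They satisfy $J_3J_2J_1={\rm Id}$, and hence form a hypercomplex structure. The form $g:=-\omega_1(J_1\cdot,\cdot)$ satisfies $g(J_\alpha\cdot,\cdot)=\omega_\alpha$. Skew symmetry of $\omega_\alpha$ means that $g(J_\alpha\cdot,J_\alpha\cdot)$ is the transpose of $g$. Since $J_3=J_1J_2$, this makes $g$ symmetric and Hermitian. \qed

\subsection{The main theorem}
Let $G$ again be a connected Lie group with short Lie algebra.

\begin{thm}\label{metThm}
\begin{enumerate}
\item[1)] Let $\lambda(1)=1$ and let (\ref{O}) hold. Then the connected subgroup $K_\lambda$ with Lie algebra $\kk_\lambda$ is closed, and $(Q_\varphi,g_\lambda)$ defines an invariant quaternionic pseudo-K\"ahler structure with $\nu=1$ on $M_\lambda:=G/K_\lambda$.
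\item[2)] Let $K$ be closed and connected with $\s\subset\kk$. Every $G$-invariant quaternionic pseudo-K\"ahler structure on $G/K$ with $\nu=1$ which is rotated by $\s$ arises in this way from a unique $\lambda$.
\item[3)] Every short homogeneous quaternionic pseudo-K\"ahler manifold with $\nu=1$ is covered by some $M_\lambda$.
\end{enumerate}
\end{thm}
\pf Parts 1) and 2) follow from Props.\ \ref{admProp} and \ref{allProp}. For 3) write the manifold as $G/K$, where $G$ is the identity component of its automorphism group. By the proof of Lemma \ref{QLemma}, $E$ has only spins $\le1/2$. The isotropy representation embeds $\kk^\C$ into $S^2H+S^2E$. So $\kk$ is short, and therefore $\g$ is short. Now apply 2) to the identity component of $K$. \qed

\begin{thm}\label{mainThm}
Suppose that $\ker B=\R1$ and that $\g_0\lambda$ is the annihilator of $1$. Then the connected subgroup $K$ with Lie algebra $\s+\kk_0$ is closed, and $G/K$ carries an invariant quaternionic structure $Q$. If $b$ is nondegenerate, then $(G/K,Q)$ is the quaternionic pseudo-K\"ahler manifold $M_\lambda$.
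\end{thm}
\pf The elements of $G$ which centralize $\s$ and fix $\lambda$ form a closed subgroup. The group $K$ is the product of its identity component with the compact group generated by $\s$, so $K$ is closed.

Both sides of (\ref{O}) equal $\J^*$, and $\kk_\lambda=\s+\kk_0+\ker b$. Thus $K=K_\lambda$ if $b$ is nondegenerate. In any case $M_\lambda$ is quaternionic and its structure is $\kk_0$-invariant. By Thm.\ \ref{intThm} and (\ref{J}), the map $\varphi$ of Prop.\ \ref{admProp} satisfies (\ref{I}) and is $\kk_0$-equivariant. Since $\kk\cap\g^+=\kk_\lambda\cap\g^+$, Thm.\ \ref{intThm} applies to $G/K$ with the same $\varphi$. \qed

\subsection{The known examples}
Consider Cort\'es' algebra $\g(\Pi)$. Here $D$ acts on $\mathfrak o(V)$, $V$, $W$ with eigenvalues $0$, $1$, $1/2$, and $(u\wedge y)v=\langle y,v\rangle u-\langle u,v\rangle y$. Split $V=\R^3\oplus V'$ orthogonally and let $\s=\mathfrak o(3)$. The Clifford module $W$ has spin $1/2$, with $I_\alpha=e_\beta e_\gamma$. So $\g(\Pi)$ is short, with
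\[ \g_0=\R D+\mathfrak o(V')+V',\qquad\J=\R1+V'+\R z, \]
where $u\otimes y=u\wedge y$ for $y\in V'$, and $u\otimes z=u\in V$. The product is $yy'=\langle y,y'\rangle1$ and $yz=z^2=0$. We have $Dz=z$, and $y\in V'\subset\g_0$ sends $y'\in\J$ to $-\langle y,y'\rangle z$.

Take $\lambda(V')=0$ and $\lambda(z)=-1$. Then $B$ is $\langle\cdot,\cdot\rangle$ on $V'$, and $B(z,z)=-1$, $B(V',z)=0$. The hypotheses of Thm.\ \ref{mainThm} hold, with
\[ \kk_0=\mathfrak o(V'),\qquad\varphi D=z,\qquad\varphi y=y . \]
The form $b(v,w)=\langle e_1,[e_2e_3v,w]\rangle$ is the canonical form of \cite{C2}, whose kernel is that of $\Pi$ \cite[Prop.\ 1]{C2}. So Thm.\ \ref{mainThm} specializes to \cite[Thm.\ A]{C2}. It gives the same quaternionic structure, and $g_\lambda$ is the negative of the metric defined there.

\begin{cor}\label{knownCor}
Let $M$ be a simply connected quaternionic pseudo-K\"ahler manifold of nonzero scalar curvature. If $M$ is symmetric, or homogeneous and Riemannian, then up to a constant factor it is one of the $M_\lambda$.
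\end{cor}
\pf The isotropy algebra of a symmetric space contains its holonomy algebra, and the latter contains $Q$ \cite{AC2}. The subalgebra $\s=Q$ acts with spin $1/2$ on the tangent space, so $M$ is short. A nonsymmetric homogeneous Riemannian example is an Alekseevsky space \cite[Cor.\ C]{BL}, and hence comes from some $\g(\Pi)$ \cite[Thm.\ 10]{C2}. \qed

\section{New families of homogeneous quaternionic pseudo-K\"ahler manifolds}\label{newSec}
\subsection{Associative algebras of index one}
Let $A$ be a unital associative real algebra. Then $A/\R1$ is a Frobenius Lie algebra if there is $\lambda\in A^*$ with $\lambda([A,a])=0$ only for $a\in\R1$, and with $\lambda$ either vanishing on $1$ or not. Indeed, we only need a form $\lambda$ such that $\Omega(a,a'):=\lambda(aa'-a'a)$ has kernel $\R1$. Every Frobenius form on $A/\R1$ pulls back to such a $\lambda$. The condition is Zariski open in $A^*$, so we may then arrange $\lambda(1)=1$.

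\begin{thm}\label{assThm}
Suppose that $\lambda(1)=1$ and $\ker\Omega=\R1$. Let $G$ be the identity component of the group of units of $A\otimes\Ha$. Then $G/\Ha^\times$ is a homogeneous quaternionic pseudo-K\"ahler manifold of dimension $4(\dim A-1)$.
\end{thm}
\pf The Lie algebra $A\otimes\Ha$ is short with respect to $\s={\rm Im}\,\Ha$. Here $W=0$, the algebra $\J$ is $A$ with the product $\frac12(aa'+a'a)$, and $\g_0=A$ acts by commutators. So $\g_0\lambda$ is the annihilator of $1$, and $\s+\kk_0=\Ha$. By Thm.\ \ref{mainThm} it remains to show that $\Sigma(a,a'):=\lambda(aa'+a'a)$ is nondegenerate on $\ker\lambda$. The argument adapts Dergachev's multiplicative decomposition \cite{D}.

The form $\Omega$ is symplectic on $\ker\lambda$. Define an endomorphism $P$ of $\ker\lambda$ by $\Sigma(y,z)=\Omega(Py,z)$. This identity holds for $z=1$ too, and hence for all $z\in A$. As $P$ is $\Omega$-skew, $\Omega$ is nondegenerate on the generalized kernel $N$ of $P$.

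Suppose that $0\ne x\in\ker P$, so that $\lambda(xz)=-\lambda(zx)$ for all $z$. Let $y\in N$, put $y'=Py$, and assume $xy'=0$. Then
\begin{align*}
\Omega(xy,z)&=-\lambda(yzx)-\lambda(zxy)=-\Sigma(y,zx)=-\Omega(y',zx)\\
&=\lambda(xy'z)+\lambda(zxy')=0,
\end{align*}
so $xy\in\R1$. For $y=x$ we obtain $x^2=0$, because $\lambda(x^2)=0$. Hence $xy\in\R1$ forces $xy=0$. By induction along Jordan chains, $xN=0$. But then $\Omega(x,y)=2\lambda(xy)=0$ for all $y\in N$, a contradiction. \qed

\noindent{\bf Remark 2:} The theorem applies to all seaweed matrix algebras of index one \cite{DK}. An example is the algebra of block upper triangular matrices with two diagonal blocks of coprime sizes $k$ and $l$. The resulting manifold has isotropy group $\Ha^\times$ and is homotopy equivalent to $({\rm Sp}(k)\times{\rm Sp}(l))/{\rm Sp}(1)$.

\subsection{Gorenstein algebras}
Let $A=\bigoplus_{i=0}^dA_i$ be a commutative associative graded algebra with $A_0=\R$. It is {\bf Gorenstein} if $\kappa(aa')$ is nondegenerate for some $\kappa\in A^*$. We fix such a $\kappa$ with $\kappa(1)=1$.

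Let $D$ be the grading derivation, whose kernel is $\R1$. The forms $\kappa(a\,\cdot)$ exhaust $A^*$, so the forms $\kappa(aD\,\cdot)$ exhaust the annihilator of $1$. Since each $aD$ is a derivation,
\begin{equation}\label{der} ({\rm Der}\,A)\kappa+\R\kappa=A^* . \end{equation}
This is essentially the homogeneity property of graded Gorenstein algebras studied in \cite{I}.

If $\g$ is short, then so is $\g_A:=(\g\otimes A)\rtimes{\rm Der}\,A$, with Jordan algebra $\J\otimes A$. If $\lambda$ satisfies (\ref{O}), then so does $\lambda\otimes\kappa$. Indeed, by (\ref{der}) the two sides are $(\g_0\lambda+\R\lambda)\otimes A^*$ and $\J\lambda\otimes A^*$. So every $M_\lambda$ can be extended by every $A$.

We apply this to the Wolf space $M_0={\rm G}_2/{\rm SO}(4)$, for which $\J=\R$ and $\dim W=8$. Call the result $M(A)$. The forms $B$ and $b$ have ranks $\dim A-1$ and $8\dim A$, so $\dim M(A)=4(3\dim A-1)$.

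\begin{thm}\label{gorThm}
If $M(A)$ and $M(A')$ are locally isomorphic, for any choices of $\kappa$ and $\kappa'$, then $A\cong A'$.
\end{thm}
\pf We first compute the tensor $\W$. Let $M=G/K$ be given by an admissible projection $\mu$, regarded as a left-invariant form on $G$. The Swann bundle $U(M)=\R_+\times S(M)$ is pseudo-hyper-K\"ahler, and its curvature tensor is, up to a factor, the pull-back of $\W$ \cite{Sw}. Under the submersion $\R_+\times G\to U(M)$ its K\"ahler forms pull back to $-d(r\mu_\alpha)$.

For a manifold $Y$ let $Y^A\supset Y$ be its Weil bundle of $A$-points \cite{Mo}. Tensors on $Y$ extend to $A$-valued tensors on $Y^A$ by Taylor's formula. If $(Y,h)$ is pseudo-hyper-K\"ahler with curvature tensor $R$, then $(Y^A,\kappa\circ h^A)$ is pseudo-hyper-K\"ahler with curvature tensor $\kappa\circ R^A$. This is because the coordinate formulas for the connection and the curvature remain valid over $A$.

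Now let $G={\rm G}_2$, and let $\mu$ be the projection of $M_0$. The algebra $\g_A$ is the Lie algebra of $G_A=G^A\rtimes{\rm Aut}(A)_0$. At $(r,x,\gamma)\in\R_+\times G_A$ the form $r\mu_\alpha$ belonging to $M(A)$ is
\[ r\,\kappa\big(\gamma^{-1}\mu^A_\alpha(x^{-1}dx)\big)=\kappa\big(a\,\mu^A_\alpha(x^{-1}dx)\big), \]
where $a\in A$ is defined by $\kappa(a\,\cdot)=r\,\kappa\circ\gamma^{-1}$. By (\ref{der}), the map $(r,x,\gamma)\mapsto(a,x)\in(\R_+\times G)^A$ is a submersion near the identity. So the K\"ahler forms of $U(M(A))$ and of $U(M_0)^A$ pull back to the same forms on $\R_+\times G_A$. Locally, both manifolds are the leaf space of the kernel of these forms. Hence they are locally isomorphic, and the base point corresponds to a point of $U(M_0)\subset U(M_0)^A$.

Let $T$ be the tangent space of $M_0$ and $\W_0\ne0$ its Weyl tensor. The ${\rm SO}(4)$-module $T$ is absolutely irreducible, so $\W_0$ has trivial kernel. We conclude that the Weyl tensor of $M(A)$, modulo its kernel and up to a factor, is the form $\kappa\circ\W_0^A$ on $T\otimes A$.

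The centroid of a 4-linear form $R$ with trivial kernel is the set of endomorphisms $P$ such that $R(x_1,\ldots,Px_i,\ldots,x_4)$ is independent of $i$. It is a commutative algebra, as one sees by moving two such endomorphisms through three arguments. The centroid of $\W_0$ is normalized by ${\rm SO}(4)$. Its nilradical maps $T$ onto a proper invariant subspace, and so is zero. Thus the centroid has only finitely many automorphisms. It therefore commutes with ${\rm SO}(4)$ and equals $\R$.

The centroid of $\kappa\circ\W_0^A$ contains $A$. So each of its elements is $A$-linear, of the form $\sum P_i\otimes a_i$ with $(a_i)$ a basis of $A$. Since $\kappa(aa')$ is nondegenerate, each $P_i$ lies in the centroid of $\W_0$. Hence the centroid is $A$. \qed

\noindent{\bf Remark 3:} By Macaulay duality, a homogeneous polynomial $f$ is determined by the Gorenstein algebra $\R[\partial]/{\rm Ann}\,f$, up to linear substitutions, redundant variables and a scalar factor. So the isomorphism problem for the $M_\lambda$ contains the equivalence problem for forms of every degree in any number of variables.

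\section{Homogeneous quaternionic pseudo-K\"ahler manifolds which are not short}\label{longSec}
\subsection{A class of pseudo-hyper-K\"ahler manifolds}
The following metrics are generalized plane waves in the sense of \cite{GN}. They are obtained by adding a cubic term to hyper-K\"ahler symmetric spaces of the kind described in \cite{AC1}.

Let $k$ be odd, $P=S^kH$ and $F=P\oplus S^3P^*$. We write the elements of $F$ as $(z,w)$, where $w$ is a cubic form on $P$. The spaces $H$, $P$ and $F$ carry natural antilinear maps of square $-1$. So the real points of $H\otimes F$ form a real vector space $X$ with a hypercomplex structure. Consider the real quartic
\[ q(z,w)=w(z) \]
on $F$, and choose a real element $0\ne f\in H^*\otimes S^5P^*$. We regard $f$ as a polynomial on $H\times F$ which does not depend on $w$, and we identify polynomials with their polarizations. With $\epsilon$ the symplectic form of $H$ and $x_i=h_i\otimes v_i$, put
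\begin{align*}
R_0(x_1,\ldots,x_4)&=\epsilon(h_1,h_2)\,\epsilon(h_3,h_4)\,q(v_1,\ldots,v_4),\\
R_1(h\otimes v;x_1,\ldots,x_4)&=\epsilon(h_1,h_2)\,\epsilon(h_3,h_4)\,f(h;v,v_1,\ldots,v_4).
\end{align*}
Then $R_0$ and $R_1(x;\cdot)$ are real algebraic curvature tensors on $X$, and they are $J_\alpha$-invariant in each pair of arguments. The tensor $R_1$ satisfies the second Bianchi identity, since $\wedge^3H^*=0$. On $N=X\times X^*$, with coordinates $(x,p)$, define
\[ g_N=2\langle dx,dp\rangle-\tfrac13R_0(dx,x,x,dx)-\tfrac16R_1(x;dx,x,x,dx). \]

\begin{lemma}\label{NLemma}
The metric $g_N$ is pseudo-hyper-K\"ahler. Its curvature tensor is $R_0+R_1(x;\cdot)$, and the covariant derivative of the latter is $R_1$. The homotheties which preserve $Q$ act transitively, and those fixing $0$ realize every positive factor. If $f$ is $\s$-invariant, then the isometries which fix $0$ and preserve $Q$ induce all rotations of $Q$.
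\end{lemma}
\pf The fields $\partial/\partial p$ are parallel. The derivative $\nabla_{\partial_i}\partial_j$ of the $x$-coordinate fields is a combination of the $\partial/\partial p$, whose coefficients are the Christoffel symbols of the first kind. Consequently the metric is complete, and parallel transport commutes with the projection $TN\to X$. Moreover, the curvature tensor is the linearized curvature of the last two terms of $g_N$. These are the quadratic and cubic terms of the classical expansion in normal coordinates, which gives $R=R_0+R_1(x;\cdot)$. It follows that $\nabla R=R_1$ and $\nabla^2R=0$.

As $g_N$ is analytic, its holonomy algebra at $0$ is spanned by the values of $R$ and $\nabla R$ \cite[III.9]{KN}. These are maps $X\to X^*$ given by $J_\alpha$-invariant 2-forms, so they commute with the hypercomplex structure $J_\alpha\oplus(-J_\alpha^*)$ on $X\oplus X^*$. Thus $N$ is pseudo-hyper-K\"ahler.

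Let $a\in{\rm GL}(X)$ normalize $Q$, let $c>0$, and suppose that
\[ a^*\big(R_0+R_1(x;\cdot)\big)=cR_0,\qquad a^*R_1=cR_1 . \]
Compose $a\oplus c\,(a^*)^{-1}$ with parallel transport from $0$ to $(x,p)$. The result is a linear homothety with factor $c$ which preserves $Q$, the curvature endomorphisms and all their derivatives. By the analytic Cartan--Ambrose--Hicks theorem \cite[VI.7]{KN}, it extends to a homothety of $N$.

We apply this three times. For transitivity take $c=1$ and the map induced by
\[ (z,w)\mapsto\big(z,\;w-f(x;z,\cdot,\cdot,\cdot)\big), \]
where $f(x;\cdot)$ is the real quartic on $P$ obtained by contracting $f$ with $x$. This map pulls $q+f(x;\cdot)$ back to $q$ and preserves $f$. For the factors take $x=0$ and $(z,w)\mapsto(c^{1/5}z,c^{2/5}w)$. For the last statement take the natural action of ${\rm SU}(2)$ on $H\otimes F$. \qed

\subsection{The quaternionic pseudo-K\"ahler extension}
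We use the known extension of a hyper-K\"ahler manifold by $\R_+\times\R^3$, see \cite{Ax}. Let $\omega^N_\alpha=da_\alpha$ be the K\"ahler forms of $N$. On $M=\R_+\times\R^3\times N$, with coordinates $(t,y)$ on the first two factors, put
\[ \theta_0=dt/t,\qquad\theta_\alpha=(dy_\alpha+a_\alpha)/t . \]
The connection form $\sum\theta_\alpha e_\alpha$ has curvature components
\[ -\theta_0\wedge\theta_\alpha+\theta_\beta\wedge\theta_\gamma+\omega^N_\alpha/t . \]
By Lemma \ref{HLemma}, the metric $g=-(\sum_{i=0}^3\theta_i^2+g_N/t)$ is quaternionic pseudo-K\"ahler with $\nu=1$.

Let $\Phi$ be a homothety of $N$ with $\Phi^*\omega^N=cA\omega^N$, where $A\in{\rm SO}(3)$. Then $\Phi^*a-cAa=du$ for some $u:N\to\R^3$. The map
\[ (t,y,m)\mapsto(ct,\;cAy-u(m),\;\Phi(m)) \]
rotates $(\theta_\alpha)$ by $A$, so it is an automorphism of $M$. The translations in $y$ are automorphisms too. By Lemma \ref{NLemma}, $M$ is homogeneous, and it is fully homogeneous if $f$ is $\s$-invariant.

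The tangent bundle is the sum of two quaternionic subbundles: the span of $\partial_t,\partial_y$ and the common kernel of the $\theta_i$. Accordingly, $E=E_1\oplus E_N$. Through the projections $E\to E_N\to F$ we regard $q$ and $f$ as polynomials on $E$ and $H\times E$ at the base point $o=(1,0,0)$.

\begin{lemma}\label{WLemma}
At $o$ we have, up to a common nonzero factor,
\[ \W(e,e,e,e)=q(e),\qquad(\nabla_{h\otimes e}\W)(e,e,e,e)=f(h;e)+\ell(h,e)\,q(e), \]
for some bilinear form $\ell$.
\end{lemma}
\pf We use frames consisting of the vector fields $t\partial_t$, $t\partial_{y_\alpha}$ and of $\sqrt t$ times the horizontal lift of a hyper-Hermitian orthonormal frame of $N$. Let $\nabla'$ be the connection for which the first four fields are parallel, and which on the remaining fields is the pull-back of the Levi-Civita connection of $N$. It preserves $g$ and $Q$.

In these frames the torsion of $\nabla'$ has constant components. They are ${\rm Sp}(E_N)$-invariant and depend only on the signature of $N$. Hence the same is true of $\Gamma=\nabla-\nabla'$, and $\Gamma$ is $\nabla'$-parallel. So the difference of the curvature tensors of $\nabla$ and $\nabla'$ is the same as for flat $N$. For flat $N$ the metric $g$ is that of a quaternionic space form in horospherical coordinates. Therefore $\W$ is the curvature tensor of $\nabla'$, whose components are $t$ times those of the curvature tensor of $N$. This gives the first formula.

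It also shows that $\nabla'\W=R_1+\theta_0\otimes R_0$ at $o$. The remaining term in the second formula is $-4q(\Gamma_{h\otimes e}e,e,e,e)$, where $\Gamma$ acts through its $\mathfrak{sp}(E)$-component. The $E_N$-component of $\Gamma_{h\otimes e}e$ is an ${\rm Sp}(E_N)$-equivariant polynomial of degree $\le2$ in the $E_N$-component $e_N$ of $e$. Using $-{\rm Id}\in{\rm Sp}(E_N)$ and Schur's lemma, it is a multiple of $e_N$. The coefficient is bilinear in $h$ and the $E_1$-component of $e$. \qed

\begin{thm}\label{longThm}
\begin{enumerate}
\item[1)] For $k=1$ and any $f\ne0$, the homogeneous manifold $M$ has dimension $28$ and is not fully homogeneous.
\item[2)] For $k\equiv1\pmod4$, $k\ge5$, one can choose $f$ to be $\s$-invariant. Then $M$ is fully homogeneous, and every subalgebra $\s'\cong\mathfrak{so}(3)$ of the isotropy algebra which rotates $Q$ has a submodule of spin $(k+1)/2$ in $T_o^\C M$.
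\end{enumerate}
\end{thm}
\pf Let $\s'\cong\mathfrak{so}(3)$ be a subalgebra of the isotropy algebra which rotates $Q$. It acts irreducibly on $H$ and annihilates both polynomials of Lemma \ref{WLemma}. The Hessian of $q$ vanishes exactly on the subspace $\{z=0\}\subset E$. So $\s'$ preserves this subspace and acts on the quotient $P$.

For $A\in\s'$ we have $A\cdot f+(A\cdot\ell)\,q=0$. The first term depends only on $h$ and $z$, whereas every monomial of the second involves $w$. Hence $A\cdot f=0$. The quintics $f(h;\cdot)$, $h\in H$, therefore form an $\s'$-submodule $L\subset S^5P^*$ of spin $1/2$.

1) If $\dim P=2$, then the $\s'$-module $S^5P^*$ is either trivial or irreducible of dimension $6$. So no such $\s'$ exists. Here $\dim_\C F=6$, which gives $\dim M=28$.

2) The binary quintic has an invariant of degree $4$ and a linear covariant of degree $5$ \cite{GY}. So it has a nonzero linear covariant of degree $k$. By Hermite reciprocity, $S^5(S^kH)\cong S^k(S^5H)$ contains $H$. The space of invariant $f$ is thus nonzero. It is stable under conjugation, and so contains a real $f\ne0$.

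Let $\mathfrak a\subset\mathfrak{sl}(P)$ be the stabilizer of $L$. It contains $\s^\C$, which is irreducible on $P$, so $\mathfrak a$ is semisimple. Hence $\mathfrak a=\mathfrak a_1\oplus\mathfrak a_2$, where $\mathfrak a_1\cong\mathfrak{sl}(L)$ and $\mathfrak a_2$ acts trivially on $L$. Accordingly $P=P_1\otimes P_2$ with $\dim P_1\ge2$. Since $\s$ is irreducible on $P$, the Clebsch--Gordan formula forces $\dim P_2=1$. So $\mathfrak a_2=0$ and $\mathfrak a=\s^\C$.

The image of $\s'^{\,\C}$ in $\mathfrak a$ is nonzero, and is therefore all of $\mathfrak a$. Thus $P$ has spin $k/2$ under $\s'$, and $H\otimes E$ contains the spin $(k+1)/2$. \qed

\end{document}
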